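\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{epigraph}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Exactly When Persuasion Produces the Diamond Paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{whit} shows that when identical firms secretly choose prices and information, and consumers share one search cost, every symmetric equilibrium has the monopoly outcome. We find the exact limit of this result, allowing for different firms, any distribution of positive search costs, and all equilibria, symmetric or not, pure or mixed. For log-concave match values, among others, the monopoly outcome is the only one if and only if the density of search costs at zero is at most the reciprocal of the highest mean match value. We also find the exact threshold for identical firms with production costs, which depends on the number of firms. For unrestricted match values, we show that no criterion based on the lowest search costs alone exists.
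\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} C72; D82; D83
\newpage

\setlength{\epigraphwidth}{2.5in}
\epigraph{You better shop around.}{The Miracles (Shop Around)}

\section{Introduction}

In the market of \citet{diamond}, any positive search cost leads to monopoly prices and no search. \citet{asher} escapes this paradox by letting consumers learn, at each visit, how well the product suits them. \citet{whit} closes the escape. If firms choose what a visit reveals, then in every symmetric equilibrium consumers stop at the first firm and surrender all of their surplus.

That theorem concerns identical firms, identical strategies, and a single search cost. Its proof exploits a range of offers that every visitor accepts on the spot. If search costs differ and come arbitrarily close to zero, there need be no such range, because any worsening of an offer sends someone away. How many consumers with low search costs does it take to break the paradox? And can asymmetric play break it with fewer?

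This paper answers both questions. Let $H$ be the distribution of search costs, all of which are strictly positive, and define
\[\lambda=\liminf_{c\downarrow0}\frac{H(c)}{c}\in[0,\infty].\]
When $H$ has a density at zero, $\lambda$ is that density. Let firm $i$'s match value have mean $\mu_i$ and a distribution that is new better than used in expectation, as is any distribution with a log-concave density. Our main result, Theorem \ref{main}, is that \emph{every} equilibrium has the Diamond outcome if and only if
\[\lambda\max_i\mu_i\le1.\]
Neither the number of firms nor the rest of $H$ matters. Above the threshold there is a continuum of equilibria with positive consumer surplus. If we ask for the paradox to hold for all match-value distributions on $[0,1]$, regular or not, the exact condition is $\lambda\le1$ (Corollary \ref{free}). Whitmeyer's market has $\lambda=0$, so his conclusion holds in all of its equilibria.

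Two further results complete the picture. With identical firms and production costs, the exact condition is $\lambda\beta p^M\le1$, where $p^M$ is the monopoly markup and $\beta$ is the probability that a consumer has gains from trade with at least two firms (Theorem \ref{costs}). Entry can then break the paradox. Without regularity, the same thresholds determine, away from the boundary case, whether the Diamond outcome is isolated (Theorem \ref{local}). They do not determine whether it is unique, and neither does any other property of $H$ near zero (Example \ref{counter}).

The intuition is as follows. A firm that controls both price and information can cap the surplus that it offers just below its best offer, and collect the savings through a higher price. This drives away only consumers whose search costs are nearly zero. Each firm must therefore serve enough of these consumers to be deterred. Since each of them buys from at most one firm, the requirements add up to a lower bound on $\lambda$. The main work is to show that the bound does not depend on the signals that firms use, on how they randomize, or on the order in which they are visited.

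The closest paper is \citet{whit}, whose model and pooling deviation we build on. The idea that the density of search costs at zero governs departures from monopoly pricing is due to \citet{stahl96}, who studies symmetric equilibria with a homogeneous good and no information design. \citet{hh} study symmetric equilibria with heterogeneous search costs and information design, but without prices. They show that the informational version of the paradox persists when search costs are bounded away from zero. When costs reach zero, they find that informativeness depends on a global statistic, $\min_cH(c)/c$. We find that with both instruments the survival of the paradox is again a local matter, provided that match values are regular.

Also related are \citet{aw23} and \citet{heli}, who obtain informational Diamond paradoxes without prices, and \citet{aw24}, who let firms advertise prices. \citet{bk} add a mass of costless searchers in the manner of \citet{stahl89}, and an earlier version of their paper includes prices. Here nobody searches for free. In \citet{board}, sellers disclose information about a common state. Finally, we borrow two tools: the threshold signals of \citet{ar}, and the description of optimal search through effective values in \citet{kww}, \citet{arm}, and \citet{cdk}.

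\section{Model}

There are $n\ge2$ firms, with $n$ finite, and a unit mass of consumers who have unit demand and an outside option of $0$. Match values lie in $[0,1]$ and are independent across firms. Firms may have nonnegative marginal costs, and we measure values and (nonnegative) prices net of these costs. Thus $X_i$, with distribution $G_i$ and mean $\mu_i$, is the gain from trade with firm $i$, and a price $p$ is a markup. We assume only that $q_i=\Prob(X_i>0)$ is positive.

A \emph{policy} for firm $i$ is a price $p$ and a signal about $X_i$. The signal matters through the posterior mean $M$. A distribution for $M$ is feasible if and only if it is a mean-preserving contraction of $G_i$ (see \citealp{gk}). We call $Y_i=M-p$ the firm's \emph{offer}. Firms choose policies simultaneously, and may randomize independently.

Each consumer privately knows her search cost $c$, which is independent of her match values and has cdf $H$ with $H(0)=0$. She visits firms one at a time, in an order of her choosing and with free recall, and can buy only from a firm that she has visited. A visit reveals the firm's policy and her signal realization. The first visit is free and each later one costs $c$. An \emph{equilibrium} is a perfect Bayesian equilibrium with passive beliefs: whatever a consumer has seen, she expects unvisited firms to follow their equilibrium strategies. Ties may be broken in any way. \citet{whit} treats symmetric equilibria of the case with zero marginal costs, equal $G_i$, and degenerate $H$.

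For $t\ge0$, define
\[I_i(t)=\E(X_i-t)^+,\qquad e_i(t)=\E[X_i-t\mid X_i>t],\qquad p_i^M=e_i(0),\qquad \bar e_i=\sup_{t\ge0}e_i(t),\]
where $e_i(t)$ is defined when $\Prob(X_i>t)>0$. The \emph{threshold policy at $u$} reveals only whether $X_i>u$ and charges $e_i(u)$. Its offer is $u$ when $X_i>u$, and at most $u-e_i(u)$ otherwise. The threshold policy at $0$ is the \emph{monopoly policy}: it charges $p_i^M$ and extracts the entire gain from trade, $I_i(0)$.

We call $G_i$ \emph{regular} if $\bar e_i=p_i^M$. If $X_i>0$ almost surely, then $p_i^M=\mu_i$, and regularity is the property known as new better than used in expectation. A log-concave density makes $e_i$ nonincreasing \citep{bb}, and so implies regularity at any marginal cost.

An equilibrium is \emph{Diamond} if nobody visits a second firm, consumer surplus is zero, and each firm $i$ earns $I_i(0)$ per visitor. Such an equilibrium always exists, since all firms can use their monopoly policies. We say that \emph{the paradox holds} if every equilibrium is Diamond.

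Let us begin with the consumers. Fix an equilibrium, and call a firm \emph{live} if a positive mass of consumers visit it. Let $\phi_i(t)=\E(Y_i-t)^+$, where the expectation includes the firm's randomization, and define the reservation value $z_i(c)$ by $\phi_i(z_i(c))=c$. At any history, give each option a \emph{score}: $0$ for the outside option, $Y_j$ for a visited firm $j$, and $\min\{Y_j,z_j(c)\}$ for an unvisited one. Let $R_i$ be the highest score among the options other than $i$ when the consumer arrives at firm $i$, with $R_i=\infty$ if she never does. Her search cost, her path to firm $i$, and the other firms' offers determine $R_i$. They are jointly independent of $Y_i$, and their distribution is unaffected if firm $i$ deviates.

\begin{lemma}\label{search}
In any equilibrium, the following hold almost surely.
\begin{enumerate}[label=(\alph*)]
\item Whatever firm $i$'s policy, a visitor buys from it if $Y_i>R_i$, and takes an option that attains $R_i$ if $Y_i<R_i$.
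\item Every visitor to firm $i$ has $R_i\le\max\{0,z_i(c)\}$.
\item If $\phi_j(0)=0$ for all $j$, the equilibrium is Diamond. Otherwise, everyone makes a first visit, consumer surplus is at least $\max_j\phi_j(0)$, and $\phi_i(0)>0$ for every live firm $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a history after which all visits are costly. The decision to visit $j$ precedes the sight of $Y_j$, so its expected cost is $\E[(Y_j-z_j)^+;\text{ visit }j]$.\footnote{We write $\E[Z;A]$ for $\E[Z\mathbf 1_A]$, and $a\wedge b$ for $\min\{a,b\}$.} Any plan therefore yields the expected current score of the option eventually chosen, less
\[\sum_{j\text{ unvisited}}\E[(Y_j-z_j)^+;\text{ visit $j$ and do not buy from it}].\]
The rule of \citet{wei} is to visit firms in decreasing order of $z_j$ for as long as $z_j$ exceeds the best option in hand, and then to take that option. It picks a highest score and makes the sum zero. Hence every optimal plan does both. Applied just after the visit to $i$, this gives (a).

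Suppose that a consumer pays to visit $i$ although $R_i>z_i$ with positive probability. Independently, $Y_i>z_i$ with positive probability. When both occur, optimality requires her both to buy from $i$ and to take a higher score, which is impossible. So a paid visit has $0\le R_i\le z_i$. Now consider the free visit. If some $z_j>0$, she would search even if this visit cost $c$. Waiving that cost adds $c$ to every plan with a visit, so the optimal plans are unchanged and again $0\le R_i\le z_i$. If every $z_j\le0$, then $R_i=0$. This gives (b).

If every $\phi_j(0)=0$, then every $z_j<0$, so there are no paid visits and no surplus. Each visitor has $R_i=0$. Firm $i$ can earn no more than $I_i(0)$ per visitor, and can approach this by shading the monopoly price. Suppose instead that $\phi_j(0)>0$ for some $j$. A free visit to $j$ guarantees $\phi_j(0)$. A firm $i$ with $\phi_i(0)=0$ has $z_i<0$, so it could be visited only for free, by a consumer whose reservation values are all nonpositive. Her payoff would then be $0<\phi_j(0)$.
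\end{proof}

Through Lemma \ref{necessary}, we fix an equilibrium that is not Diamond. Take a live firm and drop its subscript. Let $V$ be its mass of visitors, let $\bar y>0$ be the essential supremum of its equilibrium offer, and define its \emph{demand} by $D(y)=\Prob(R\le y)$. Demand is nondecreasing, right-continuous, and zero for $y<0$. By Lemma \ref{search}(b), visitors have $R<\bar y$, so $D(\bar y)=V$. By the same lemma, for every $t\ge0$,
\begin{equation}\label{lowcost}
t<R<\infty\quad\Longrightarrow\quad c<\phi(t).
\end{equation}

A policy with $p>0$ earns at most $p\,\E D(Y)$, and the firm can approach this amount by shading the price. Its equilibrium profit $\Pi$ therefore satisfies $\Pi\ge p\,\E D(Y)$ for all such policies. In particular, threshold policies give
\begin{equation}\label{thr}
\Pi\ge I(u)D(u)\quad\text{for all }u\ge0.
\end{equation}
Moreover, $\Pi>0$. Otherwise, by \eqref{thr}, all visitors would have $\bar x\le R\le z(c)$, where $\bar x>0$ is the essential supremum of $X$. The offers above $z(c)$, which occur and are accepted with positive probability, would then be sales at negative prices, and the firm would be using loss-making policies.

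Call a policy \emph{optimal} if $p\,\E D(Y)=\Pi$. Almost every policy that the firm uses is optimal, and on path it sells exactly when $R\le Y$, almost surely. For an optimal policy, write
\[S=\{D(Y)>0\},\qquad w=\Prob(S),\qquad d=\E[D(Y)\mid S],\]
so that $\Pi=pwd$ and $Y\ge0$ on $S$. The first step is to show that demand must be steep. Part (b) of the next lemma is a version of Whitmeyer's pooling deviation.

\begin{lemma}\label{key}
Take an optimal policy and a level $t$ with $D(t)>0$ and $\Prob(Y>t)>0$. Let
\[\sigma=\frac{\E(D(Y)-D(t))^+}{\E(Y-t)^+}.\]
\begin{enumerate}[label=(\alph*)]
\item $\E[D(Y\wedge t)\mid S]\le p\sigma$.
\item For almost every realization $y$ of $Y$, we have $D(y')-D(y)\le\sigma(y'-y)$ for all $y'\in[y,t]$.
\item $d\le\bar e\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta=\E[(Y-t)^+\mid S]>0$. Since $\{Y>t\}\subseteq S$,
\begin{equation}\label{split}
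d=\E[D(Y\wedge t)\mid S]+\sigma\delta.
\end{equation}

(a) On $S$, replace $M$ by $M'=p+\delta+(Y\wedge t)$. Given $S$, the difference $M-M'=(Y-t)^+-\delta$ has mean zero, and both it and $M'$ are nondecreasing in $Y$. For convex $f$ with right derivative $f'$, it follows that
\[\E[f(M)-f(M')\mid S]\ge\E[f'(M')(M-M')\mid S]\ge0.\]
The new distribution is thus a contraction of the old one, and is feasible. At price $p+\delta$ it offers $Y\wedge t$ on $S$. Hence $(p+\delta)\E[D(Y\wedge t)\mid S]\le pd$, and \eqref{split} gives (a).

(b) Fix $y'\le t$ and an event $A\subseteq\{Y<y'\}$ of positive probability. Keep the price. Move offers above $t$ down to $t$ with probability $\alpha$, and move offers on $A$ up to $y'$ with probability $\alpha'$, where $\alpha,\alpha'\in(0,1]$ satisfy $\alpha\E(Y-t)^+=\alpha'\E[y'-Y;A]$. The mean is preserved, and every move is toward $t$ without crossing it. This is a contraction, as one sees by subtracting from a convex function its supporting line at $t$. Optimality gives
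\[\alpha'\E[D(y')-D(Y);A]\le\alpha\sigma\E(Y-t)^+=\alpha'\sigma\E[y'-Y;A].\]
As $A$ is arbitrary, the claim holds almost surely for each $y'$. Apply this to $t$ and to the rationals below it, and use right-continuity.

(c) Refine the signal by revealing $X$ on $S^c$. This cannot lower $p\,\E D(Y)$, so the refined policy is optimal and has $D(X-p)=0$ almost surely on $S^c$. It has the same $S$, $d$, and $\sigma$, so we may assume that $Y=X-p$ on $S^c$. Let $x_0$ be the essential supremum of $X$ on $S^c$, with $x_0=-\infty$ if $w=1$. We claim that
\[\E[D(Y\wedge t)\mid S]\le\sigma\,\E[p+(Y\wedge t)-x_0^+\mid S].\]
If $x_0\le0$, this follows from (a). Suppose that $x_0>0$, and take any $y'\le t$ with $D(y')>0$. It exceeds almost every offer on $S^c$, and those offers have zero demand. So (b) gives $D(y')\le\sigma(y'+p-x_0)$. Substituting $y'=Y\wedge t$ on $S$ proves the claim.

Now \eqref{split} and $\E[p+Y\mid S]=\E[X\mid S]$ give $d\le\sigma\E[X-x_0^+\mid S]$. Finally, $\{X>x_0^+\}\subseteq S$ up to a null set, so
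\[\E[X-x_0^+;S]\le I(x_0^+)\le\bar e\,\Prob(X>x_0^+)\le\bar ew.\qedhere\]
\end{proof}

If the firm randomizes, the policies that make its best offers might be ones with a low $d$. The next lemma shows that this does not help. Let $\bar d=\E[D(Y)\mid D(Y)>0]$, computed under the firm's equilibrium strategy, and note that $0<\bar d\le V$.

\begin{lemma}\label{mix}
If $D(t)>0$, then under the equilibrium strategy
\[\bar e\,\Prob(t<R\le Y)\ge\left(\bar d-\sqrt{V-D(t)}\right)\phi(t).\]
\end{lemma}
\begin{proof}
Put $\eta=V-D(t)<1$. Since $\bar d$ is a weighted average of $d$ over optimal policies, some optimal policy $\pi'$ has $d'\ge\bar d$. Let $\pi$ be any optimal policy with $\Prob(Y>t)>0$, with its own $d$ and $\sigma$. It suffices to prove that $\bar e\sigma\ge d'-\sqrt\eta$. We can then multiply by $\E(Y-t)^+$ and average over policies, using $\Prob(t<R\le Y)=\E(D(Y)-D(t))^+$.

If $d\ge d'-\sqrt\eta$, apply Lemma \ref{key}(c) to $\pi$. Otherwise, choose a realization $y_0$ of $\pi$ with $0<D(y_0)\le d$ at which Lemma \ref{key}(b) holds. Then $V-D(y_0)\ge d'-d>\sqrt\eta$. Hence $y_0<t$ and
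\[D(t)-D(y_0)=V-D(y_0)-\eta\ge(1-\sqrt\eta)(V-D(y_0)).\]
Together with Lemma \ref{key}(b), this gives
\[(1-\sqrt\eta)(D(y)-D(y_0))\le\sigma(y-y_0)\quad\text{for all }y\ge y_0.\]
Because $d'>D(y_0)$, policy $\pi'$ makes offers above $y_0$ with positive probability. Applying Lemma \ref{key}(c) to $\pi'$ at level $y_0$ yields $(1-\sqrt\eta)d'\le\bar e\sigma$. Since $d'\le1$, we are done.
\end{proof}

Next, we add up across firms.

\begin{lemma}\label{sum}
The sum of $\bar d_i$ over live firms is at least $1$.
\end{lemma}
\begin{proof}
Let $\bar w_i=\Prob(D_i(Y_i)>0)$ under the equilibrium strategy. Set $Z=1/\bar w_i$ if the consumer buys from $i$, and $Z=0$ if she buys nothing. Then $\E Z=\sum_i\bar d_i$. Suppose that her first visit is to $i$. If $R_i>0$, she buys from someone, so $Z\ge1$. The event that she starts at $i$ and has $R_i=0$ is independent of $Y_i$, and on it she buys from $i$ whenever $D_i(Y_i)>0$. Conditional on that event, the mean of $Z$ is at least $\bar w_i/\bar w_i=1$. Everyone makes a first visit, so $\E Z\ge1$.
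\end{proof}

We also need to know how often a live firm makes its best offer. Let $\kappa=\Prob(Y=\bar y)$ under its equilibrium strategy.

\begin{lemma}\label{atom}
We have $\kappa\le q$. If $\kappa=q$, then almost every policy that the firm uses has $d=V$ and $p\le p^M-\bar y$.
\end{lemma}
\begin{proof}
Take an optimal policy that offers $\bar y$ with probability $\kappa'$. Then $w\ge\kappa'$ and $0<pw=\E[X-Y;S]\le I(0)-\kappa'\bar y$. By \eqref{thr},
\[(I(0)-q\bar y)V\le I(\bar y)V\le pwd\le(I(0)-\kappa'\bar y)d\le(I(0)-\kappa'\bar y)V.\]
So $\kappa'\le q$. If $\kappa=q$, then almost every policy has $\kappa'=q$, and the chain forces $d=V$. Also $pq\le pw\le I(0)-q\bar y=q(p^M-\bar y)$.
\end{proof}

Define $\beta=1$ if some $q_i=1$. Otherwise, let $\beta$ be the probability that at least two of $X_1,\dots,X_n$ are positive. The next lemma is one half of our results, and it requires no regularity.

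\begin{lemma}\label{necessary}
If an equilibrium is not Diamond, then $\lambda\beta\max_i\bar e_i>1$.
\end{lemma}
\begin{proof}
We may assume that $\lambda<\infty$. All indices below range over live firms. For small $\epsilon>0$, let $t_i=z_i(\epsilon)$, so that $\phi_i(t_i)=\epsilon$ and $0<t_i<\bar y_i$. As $\epsilon\downarrow0$ we have $t_i\uparrow\bar y_i$ and, by \eqref{lowcost}, $V_i-D_i(t_i)\le H(\epsilon)\to0$. Define
\[B_i=\{t_i<R_i\le Y_i\},\qquad L_i=\liminf_{\epsilon\downarrow0}\Prob(B_i)/\epsilon.\]
Lemma \ref{mix} gives $L_i\ge\bar d_i/\bar e_i$. If $\kappa_i=q_i$, the inequality is strict. Indeed, by Lemma \ref{atom}, almost every policy then has $D_i(Y_i)=V_i$ on $S$, so Lemma \ref{key}(a) gives $\sigma\ge D_i(t_i)/(p_i^M-\bar y_i)$ at level $t_i$. Averaging over policies, $L_i\ge V_i/(p_i^M-\bar y_i)>\bar d_i/\bar e_i$.

On $B_i$ the consumer buys from $i$ and has $c<\epsilon$. So the $B_i$ are almost surely disjoint, and $\sum_i\Prob(B_i)\le H(\epsilon)$. If some $\kappa_i=1$, set $\beta'=1$. Otherwise, let $\beta'$ be the probability that $Y_i=\bar y_i$ for at least two live firms. By Lemma \ref{atom}, $\beta'\le\beta$. We claim that
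\begin{equation}\label{two}
\sum_i\Prob(B_i)\le(\beta'+o(1))H(\epsilon).
\end{equation}

Only the case in which every $\kappa_i<1$ needs proof. For small $\epsilon$, we then have $\Prob(Y_i\le t_i)>0$. The event that $t_i<R_i<\infty$ and no live firm attains $R_i$ is independent of $Y_i$. It must be null, for together with $Y_i\le t_i$ it leads to a purchase from a firm that is not live. So on $B_i$ some live $j\ne i$ attains $R_i$. Either $R_i=Y_j$, in which case $t_i<Y_j<\bar y_i$, or $R_i=z_j(c)<Y_j$, in which case $Y_j>t_j$ because $c<\epsilon$. Thus $\bigcup_iB_i$ requires $c<\epsilon$ together with one of two events, both independent of $c$:
\begin{itemize}
\item $t_i<Y_j<\bar y_i$ for some $i$ and $j$, which has probability tending to $0$;
\item $Y_j>t_j$ for at least two live firms, which has probability tending to $\beta'$.
\end{itemize}
This proves \eqref{two}.

Divide \eqref{two} by $\epsilon$, and let $\epsilon\downarrow0$ along a sequence that attains $\lambda$. With Lemma \ref{sum},
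\begin{equation}\label{chain}
\lambda\beta\ \ge\ \lambda\beta'\ \ge\ \sum_iL_i\ \ge\ \frac{1}{\max_i\bar e_i}.
\end{equation}
If some $\kappa_i=q_i$, the last inequality is strict. Otherwise every live firm has $\kappa_i<q_i$, so $\beta'<\beta$. Since \eqref{chain} implies $\lambda>0$, the first inequality is then strict.
\end{proof}

We turn to the construction of equilibria. Given any candidate strategies, a firm's demand $D(y)=\Prob(R\le y)$ bounds its sales from above. The following lemma reduces its choice of price and signal to the choice of one number.

\begin{lemma}\label{verify}
Let $u>0$ satisfy $\Prob(X>u)>0$, and let $s\ge0$. Suppose that $D(y)\le V-s(u-y)^+$ for all $y\ge0$. Then no policy earns more than the maximum over $v\in[0,u]$ of
\[\psi(v)=I(v)\bigl(V-s(u-v)\bigr).\]
The function $\psi$ is nondecreasing on any subinterval of $[0,u]$ on which $s\,e(v)\ge V$.
\end{lemma}
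\begin{proof}
Take a policy with $p>0$ for which $T=\{Y\ge0\}$ has positive probability, and let $v=\E[Y\wedge u\mid T]$. Then $\E D(Y)\le\Prob(T)(V-s(u-v))$, while $p\,\Prob(T)=\E[X-Y;T]\le\E[X-v;T]\le I(v)$. For the last claim, $\psi$ is Lipschitz and, almost everywhere,
\[\psi'(v)=\Prob(X>v)\bigl(s\,e(v)-V+s(u-v)\bigr).\qedhere\]
\end{proof}

\begin{example}\label{uniform}
Let there be two firms with zero marginal costs and values uniform on $[0,1]$, and let search costs be uniform on $[0,1/5]$. Suppose that both firms use the threshold policy at $1/5$, whose price is $2/5$, and that half of the consumers of each type start at each firm. A consumer moves on after a bad signal if $c<4/25$. For $y\in[0,1/5]$, demand is
\[D(y)=\frac{29}{50}-\frac85\left(\frac15-y\right).\]
On this interval $\frac85e(v)\ge\frac{32}{50}$, so by Lemma \ref{verify} this is an equilibrium. Sixteen percent of consumers visit both firms, although nobody searches for free.
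\end{example}

When firms differ, a common threshold gives them different probabilities of a good signal. Consumers would then visit them in a strict order, and nothing would restrain the last firm. The next construction equalizes these probabilities.

\begin{lemma}\label{construct}
Suppose that $q_1=q_2=1$ and $\lambda\mu_1>1$. For every small $u>0$ that is not an atom of $G_1$ or $G_2$, there is an equilibrium whose highest offer is $u$ and whose consumer surplus lies in $(0,u]$. If $\Prob(X_i\le u)>0$ for $i=1$ or $i=2$, a positive mass of consumers visit two firms.
\end{lemma}
\begin{proof}
Choose $\lambda'<\lambda$ with $\lambda'\mu_1>1$. Choose positive numbers with $f_1+f_2=\theta_1+\theta_2=1$ and $\theta_i\lambda'\mu_i>f_i$ for $i=1,2$. Take $u$ small enough that $H(c-)\ge\lambda'c$ on $(0,u]$. Label the two firms $j$ and $k$ so that $r=\Prob(X_k>u)\le\Prob(X_j>u)$, and put $s_i=\theta_i\lambda'r^2$. All other firms use their monopoly policies and are never visited. Firms $j$ and $k$ will each offer $u$ with probability $r$, and at most $0$ otherwise.

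\emph{Consumers.} Given these offers, consumers are indifferent about where to start. Those with $c\ge ru$ visit a single firm, which is $i$ with probability $f_i$. The others, whose mass is $A=H(ru-)$, move on if the first offer is below $u-c/r$. Everyone prefers an offer of $0$ to the outside option when indifferent. Fix a parameter $s\in[0,s_j]$. Among the consumers with $c<ru$, let those who start at $j$ have the measure $H_j$ given by
\[H_j([0,c))=\min\{\theta_jH(c-),\,su/r\},\qquad c\le ru.\]
Its total mass is $su/r$. The rest start at $k$, and their measure $H_k$ is at least $\theta_kH$ on $[0,ru)$.

A visitor to $i$ has $R_i>y\ge0$ exactly when she starts there, has $c<r(u-y)$, and would find $u$ at the rival. For $y\in[0,u]$, therefore, $D_i(y)=V_i-rH_i([0,r(u-y)))$, where $V_i$ is continuous in $s$ and within $A$ of $f_i$. It follows that
\begin{align*}
D_k(y)&\le V_k-s_k(u-y),\\
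D_j(y)&\le V_j-\min\{s_j(u-y),su\}\le V_j-s(u-y),
\end{align*}
with equality in the second line at $y=0$ and $y=u$. As $u\to0$, we have $r\to1$, $A\to0$, and $e_i\to\mu_i$ uniformly on $[0,u]$. So for small $u$ and all $s$, both firms have $V_i>s_iu$, and $s_ie_i(v)\ge V_i$ on $[0,u]$.

\emph{Firm $k$.} By Lemma \ref{verify}, the threshold policy at $u$ is a best response. Its bad offer is negative for small $u$, so firm $j$ never ties with it at $0$.

\emph{Firm $j$.} Let $\psi_s(v)=I_j(v)(V_j-s(u-v))$. Suppose first that $X_j$ is not constant, and let $K=[0,u]$. For $v\in K$, policy $\pi_v$ charges $e_j(v)$ and reveals whether $X_j>v$. On that event it further splits the posterior mean $m_v=v+e_j(v)$ into $m_v-v$ and $m_v-v+u$, with probabilities $1-v/u$ and $v/u$.

This split is feasible for small $u$. To see why, fix $x^*>0$ with $0<\Prob(X_j>x^*)<1$. Given $X_j>v$, revealing whether $X_j>x^*$ moves the posterior mean up or down by amounts that are bounded away from zero for small $v$. Any distribution on $[m_v-u,m_v+u]$ with mean $m_v$ is a contraction of the result.

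Policy $\pi_v$ offers $u$ with probability $\rho(v)=\Prob(X_j>v)\,v/u$, and at most $0$ otherwise. It earns $\psi_s(v)$. By Lemma \ref{verify}, it is a best response whenever $v$ maximizes $\psi_s$ on $K$.

If $X_j$ is constant, the same conclusion holds with $K=\{0,u\}$, where $\pi_0$ and $\pi_u$ are the threshold policies. Indeed, an offer $y\in[0,u]$ earns at most the larger of $(\mu_j-y)(V_j-s_j(u-y))$ and $(\mu_j-y)(V_j-su)$. The first is largest at $y=u$, and the second at $y=0$.

It remains to choose $s$. No maximizer of $\psi_s$ is an atom of $G_j$: the endpoints are not atoms, and at an interior atom $\psi_s$ has a convex kink. So $\rho$ is continuous at every maximizer. Consequently, the set of $s$ with a maximizer satisfying $\rho(v)\le r$ is closed, as is the set with a maximizer satisfying $\rho(v)\ge r$. The first contains $s=0$, where $v=0$ is a maximizer. The second contains $s=s_j$, where $v=u$ is one. The two sets cover $[0,s_j]$, so they intersect. At a common point, firm $j$ can mix between at most two best responses so as to offer $u$ with probability exactly $r$.

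This is an equilibrium. Consumer surplus lies in $[ru,u]$, and a mass $(1-r)A$ of consumers visit both firms.
\end{proof}

Lemmas \ref{necessary} and \ref{construct} together give the main result.

\begin{theorem}\label{main}
Suppose that every $X_i$ is almost surely positive and every $G_i$ is regular. Then the paradox holds if and only if
\[\lambda\max_i\mu_i\le1.\]
When this inequality fails, there is a continuum of equilibria with positive consumer surplus. If $0$ is in the support of some $G_i$, they can be chosen to involve active search.
\end{theorem}
\begin{proof}
Here $\beta=1$ and $\bar e_i=\mu_i$, so Lemma \ref{necessary} gives sufficiency. For the rest, apply Lemma \ref{construct} to a firm with the highest mean and to any other firm, chosen if possible so that one of the two has $0$ in its support.
\end{proof}

\begin{corollary}\label{free}
Fix $n$ and $H$. The paradox holds for all match-value distributions on $[0,1]$ and all marginal costs if and only if $\lambda\le1$.
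\end{corollary}
\begin{proof}
We always have $\beta\le1$ and $\bar e_i\le1$, so Lemma \ref{necessary} applies when $\lambda\le1$. If $\lambda>1$, apply Lemma \ref{construct} with zero marginal costs and values uniform on $[1-\delta,1]$, for small $\delta$.
\end{proof}

For instance, with zero marginal costs, values uniform on $[0,1]$, and search costs uniform on $[0,\bar c]$, the paradox holds exactly when $\bar c\ge1/2$, for any number of firms.

\subsection{Production Costs}

Marginal costs are more than a normalization, because a product may now be worth less to a consumer than it costs to make. A consumer who leaves one firm may then find nothing elsewhere and return. This weakens her threat, by an amount that depends on the number of firms. Let
\[b_n(r)=1-(1-r)^n-nr(1-r)^{n-1}\]
be the probability of at least two successes in $n$ independent trials with success probability $r$. For identical firms, $\beta=b_n(q)$.

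\begin{theorem}\label{costs}
Suppose that firms are identical and $G$ is regular. Then the paradox holds if and only if
\[\lambda\,b_n(q)\,p^M\le1.\]
When this inequality fails, for every small $u>0$ there is a symmetric equilibrium in which all firms use the threshold policy at $u$. It has consumer surplus in $(0,u]$, and it involves active search if $\Prob(X\le u)>0$.
\end{theorem}
\begin{proof}
Sufficiency is Lemma \ref{necessary}. For the converse, choose $\lambda'<\lambda$ with $\lambda'b_n(q)p^M>1$. Let all firms use the threshold policy at a small $u$, so that the bad offer is negative. Put $r=\Prob(X>u)$ and $A=H(ru-)$. Consumers visit firms in uniformly random order. Those with $c\ge ru$ visit one firm, and the rest continue until they find an offer of at least $u-c/r$ or run out of firms. Each firm has
\[V=\frac1n\left(1-A+A\sum_{m=0}^{n-1}(1-r)^m\right)\]
visitors. An offer $y\in[0,u]$ loses a visitor exactly when $c<r(u-y)$ and a later firm offers $u$. Since $\sum_{m=0}^{n-1}(1-r)^m\bigl(1-(1-r)^{n-1-m}\bigr)=b_n(r)/r$,
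\begin{equation}\label{symdemand}
D(y)=V-\frac{b_n(r)}{nr}\,H\bigl(r(u-y)-\bigr).
\end{equation}
For small $u$, this is at most $V-s(u-y)$ with $s=\lambda'b_n(r)/n$. As $u\to0$, we have $V\to1/n$, $r\to q$, and $e\to p^M$ uniformly on $[0,u]$. So $s\,e(v)\ge V$ on $[0,u]$ for small $u$, and by Lemma \ref{verify} no deviation is profitable. Consumer surplus lies in $[ru,u]$, and a mass $(1-r)A$ of consumers visit more than one firm.
\end{proof}

\begin{example}
Let match values be uniform on $[0,1]$, let marginal cost be $1/2$, and let search costs be uniform on $[0,\bar c]$. Then $q=1/2$ and $p^M=1/4$. With two firms, the paradox holds exactly when $\bar c\ge1/16$. With three, it holds exactly when $\bar c\ge1/8$. The cutoff rises to $1/4$ as $n$ grows.
\end{example}

\subsection{Irregular Match Values}

Can regularity be dropped from Theorems \ref{main} and \ref{costs}? The constructions do not use it, so above the thresholds there are always equilibria with positive consumer surplus arbitrarily close to zero. Strictly below the thresholds, there are none.

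\begin{theorem}\label{local}
Let the $G_i$ be arbitrary, and suppose that $\lambda\beta\max_ip_i^M<1$. There is an $\eta>0$, depending only on $\lambda$ and $G_1,\dots,G_n$, such that the consumer surplus $U$ of any equilibrium that is not Diamond satisfies $H(U)\ge\eta$. In particular, $U$ is bounded away from zero.
\end{theorem}
\begin{proof}
Let $a=H(U)$. This is positive, because $U>0$ and, by Lemma \ref{necessary}, $\lambda>0$. By Lemma \ref{search}(c) and \eqref{lowcost}, every live firm has $V_i-D_i(0)\le a$. Call a firm \emph{large} if $D_i(0)\ge\sqrt a$. Since $\sum_iV_i\ge1$, the sum of $D_i(0)$ over large firms is at least $1-na-n\sqrt a$.

Take an optimal policy of a large firm. By \eqref{thr}, $I(0)D(0)\le pwV\le pw(1+\sqrt a)D(0)$. Hence $\E[X^+;S]\ge pw\ge(1-\sqrt a)I(0)$, and so $\E[X^+;S^c]\le\sqrt a$. By Markov's inequality,
\[w\ge q-\Prob(0<X\le a^{1/4})-a^{1/4}.\]
Since $pw\le I(0)=qp^M$, we obtain $p\le p^M+o(1)$ as $a\to0$, at a rate that depends only on the firm's prior. Lemma \ref{key}(a) gives $\sigma\ge D(0)/p$ at every level $t\ge0$ with $\Prob(Y>t)>0$. So, in the notation of the proof of Lemma \ref{necessary}, each large firm has $L_i\ge D_i(0)/(p_i^M+o(1))$. By \eqref{chain},
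\[\lambda\beta\left(\max_ip_i^M+o(1)\right)\ge1-na-n\sqrt a,\]
which is false for all $a$ below some $\eta>0$.
\end{proof}

Distant equilibria are another matter. The next example shows that Theorem \ref{main} is false without regularity, and that no condition on $H$ near zero can repair it.

\begin{example}\label{counter}
Take ten identical firms, with $X=1$ with probability $1/4$ and $X=1/100$ otherwise. Let search costs be uniform on $[0,1/3]$. Then $\mu=0.2575$ and $\lambda=3$, so $\lambda\mu<1$.

Nevertheless, it is an equilibrium for all firms to use the threshold policy at $u=1/5$, with consumers behaving as in the proof of Theorem \ref{costs}. Here $r=1/4$ and $A=3/20$. By \eqref{symdemand}, $D(y)=V-s(u-y)$ on $[0,u]$, where
\[10s=3b_{10}(1/4)>9/4,\qquad 10V\le1+3A=29/20.\]
On $[1/100,u]$ we have $e(v)\ge4/5$, so $s\,e(v)\ge V$ and $\psi(v)\le\psi(u)$. For $v<1/100$ we have $s(u-v)>V/4$, so $\psi(v)\le\frac34\mu V<V/5=\psi(u)$. By Lemma \ref{verify}, no deviation is profitable. This equilibrium has active search and positive consumer surplus.

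Now take $\eta\le1$ from Theorem \ref{local}. Leave $H$ unchanged on $[0,\eta/6]$, and move all of its remaining mass to $c=2$. The new distribution $\tilde H$ also has $\lambda=3$. Consumer surplus cannot exceed $1$, and $\tilde H(1)=\eta/2<\eta$. So the paradox holds under $\tilde H$ and fails under $H$, although the two agree near zero.
\end{example}

\section{Discussion}

When firms control information, the Diamond paradox does not rest on symmetric play, on identical firms, or on a gap between zero and the lowest search cost. With regular match values, it holds in all equilibria up to a precise density of consumers who can search almost for free. Beyond that density, consumers can keep some surplus and search actively, even though all of them pay to search and firms can advertise nothing. The Diamond outcome remains an equilibrium there, but it is no longer the only one.

The characterization is not complete in two cases. First, when firms differ and some may have no gains from trade, Lemma \ref{necessary} gives a sufficient condition for the paradox, which we do not claim is necessary. Second, with irregular match values in the markets of Theorems \ref{main} and \ref{costs}, the paradox holds if $\lambda\beta\max_i\bar e_i\le1$ and fails if $\lambda\beta\max_ip_i^M>1$. Between these bounds, Example \ref{counter} shows that the answer can depend on search costs far from zero, and we do not give a full criterion. We have also retained Whitmeyer's assumptions of independent match values and passive beliefs, and we have not revisited his model with advertised prices.

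\end{document}
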